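\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pow}{Pow}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\rk}{rk}
\def\bA{\mathbb A}\def\bC{\mathbb C}\def\bF{\mathbb F}\def\bL{\mathbb L}
\def\bN{\mathbb N}\def\bP{\mathbb P}\def\bQ{\mathbb Q}\def\bZ{\mathbb Z}
\def\Gm{\mathbb G_{\mathrm m}}
\def\cC{\mathcal C}\def\cL{\mathcal L}
\def\fE{\mathfrak E}\def\fF{\mathfrak F}\def\fM{\mathfrak M}\def\fS{\mathfrak S}
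\def\Ga{\Gamma}\def\eps{\varepsilon}\def\sm{\smallsetminus}
\def\irr{\mathrm{irr}}
\def\GIT{/\!\!/}

\begin{document}
\title[Motives of character varieties]{Motives of character varieties of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $\GL_d$-character varieties of free groups have mixed Tate motives at every prime $p$ with $p^2>d$. Hence the counting formulas of Mozgovoy and Reineke hold for Chow motives once the primes $p\le\sqrt d$ are inverted. We show that the bound is optimal for every odd $p$, and that in general these varieties have no paving by tori.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let $\Ga$ be the free group of rank $m\ge2$, and let $R_d=\Hom(\Ga,\GL_d(\bC))$. The character variety
\[X_d=R_d\GIT\GL_d(\bC)\]
parametrizes the semisimple representations of $\Ga$ of dimension $d$. The irreducible ones form a smooth open subset $X_d^\irr$.

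Mozgovoy and Reineke \cite[Theorems 1.1 and 1.2]{MR} proved that both varieties are polynomial count, and that their counting polynomials are given by
\begin{equation}\label{MR}
\begin{aligned}
\sum_{d\ge0}A_d(q)t^d&=\Pow\bigl(T^{-1}F(t)^{-1},1-q\bigr),\\
\sum_{d\ge1}A_d^\irr(q)t^d&=(1-q)\Log\bigl(T^{-1}F(t)^{-1}\bigr).
\end{aligned}
\end{equation}
Here $\Pow$ and $\Log$ are the plethystic operations, $T(t^d)=q^{(1-m)\binom d2}t^d$, and $F(t)=\sum_d\prod_{i=1}^d(q^i-1)^{m-1}t^d$. The $E$-polynomials are therefore $A_d(uv)$ and $A_d^\irr(uv)$. The authors expected a formula like \eqref{MR} to hold for motives. They also proved that $A_d\in\bN[q-1]$, and suggested that this might reflect a paving of $X_d$ by tori, or at least by finite quotients of tori.

We study how far their theorem can be lifted in this direction. For a subring $\Lambda\subset\bQ$, let $M^c(Y)$ be the motive with compact support of a variety $Y$ in Voevodsky's category of geometric motives over $\bC$ with coefficients in $\Lambda$ \cite{Voe}. We call $Y$ \emph{mixed Tate over $\Lambda$} if $M^c(Y)$ lies in the thick subcategory generated by the objects $\Lambda(j)$, and \emph{Tate at $p$} if this holds for $\Lambda=\bZ_{(p)}$. A \emph{paving by tori} is, as usual, a filtration by closed subsets whose successive differences are disjoint unions of tori. A variety with such a paving is Tate at every prime.

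\begin{theorem}\label{t1}
Let $p$ be a prime. If $d<p^2$, then $X_d$ and $X_d^\irr$ are Tate at $p$.
\end{theorem}

This gives the following motivic form of \eqref{MR}, in which $\bL$ is the Lefschetz class.

\begin{corollary}\label{c1}
Let $\Lambda_d$ be the ring obtained from $\bZ$ by inverting the primes $p\le\sqrt d$. Then $X_d$ and $X_d^\irr$ are mixed Tate over $\Lambda_d$. In the Grothendieck ring of Chow motives with coefficients in $\Lambda_d$, we have
\[[X_d]=A_d(\bL),\qquad[X_d^\irr]=A_d^\irr(\bL).\]
\end{corollary}

Thus no prime has to be inverted for $d\le3$, and only the prime $2$ for $d\le8$. One would like to have this over $\bZ$ for all $d$, as a paving by tori would imply. Our second main result shows that the integral Tate property fails, for every rank $m\ge2$.

\begin{theorem}\label{t2}
Let $n\ge3$ be a power of a prime $p$. If $n^2$ divides $d$, then neither $X_d$ nor $X_d^\irr$ is Tate at $p$.
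\end{theorem}

\begin{corollary}\label{c2}
For every odd prime $p$, the least $d$ for which $X_d$ is not Tate at $p$ is $d=p^2$, and the same is true for $X_d^\irr$. If $d$ is divisible by $16$ or by the square of an odd prime, then $X_d$ has no paving by tori.
\end{corollary}

For example, the variety of pairs of invertible $9\times9$ matrices up to conjugation has no such paving. We do not decide the remaining pairs $(d,p)$; at $p=2$ we only know that the first failure occurs between $d=4$ and $d=16$. Our obstruction also does not exclude a paving by finite quotients of tori, or a partition into tori that comes from no filtration. It does not determine the class of $X_d$ in the Grothendieck ring of varieties. Nor does it bear on the rationality of $X_d$, for which see \cite{Bel}.

Earlier refinements of \cite{MR} concern $E$-polynomials and stratifications. Florentino, Nozad and Zamora \cite{FNZ} proved that the $\SL_d$- and $\PGL_d$-character varieties have the same $E$-polynomial. They expected these character varieties to be of Hodge--Tate type, which for $d\le3$ goes back to the methods of \cite{LM}. Gonz\'alez-Prieto and Zamora \cite{GPZ} decomposed the class of a character variety along Levi subgroups. These invariants and decompositions give no control of torsion in the motive of the irreducible locus. The difficulty is that the Hall algebra method sees the stack of irreducible representations, which is a nontrivial $\Gm$-gerbe over $X_d^\irr$.

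For Theorem \ref{t1}, we keep track of this gerbe through a cut-and-paste argument. We use Totaro's mixed Tate stacks \cite{Tot}, and stratifications of the kind applied to $B\!\PGL_p$ by Vistoli \cite{Vis} and, for $p\le3$, by Bergh \cite{Ber}. For Theorem \ref{t2}, we adapt Borel's approach to Smith theory \cite{Bor} (see \cite{KR} for localization theorems in motivic categories). This reduces the problem to the representations that are invariant under twisting by a finite group of characters. When $d=n^2$, one component of this locus is a model of the center of a generic abelian crossed product \cite{AS,Sal}. On it we split the ramification of a Brauer class into parts, an idea of Artin and Mumford \cite{AM}. We tell the parts apart by commuting pairs, as in Bogomolov's work \cite{Bog}.

Section \ref{s:classes} sets up the cut-and-paste calculus, and Section \ref{s:tate} applies it to prove Theorem \ref{t1} and Corollary \ref{c1}. Section \ref{s:odd} introduces an obstruction to the Tate property and shows that it behaves well under passing to fixed points. We show in Section \ref{s:crossed} that it is nonzero for crossed products, and deduce Theorem \ref{t2} in Section \ref{s:fixed}.

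\section{Cut-and-paste classes of stacks}\label{s:classes}

From now on $p$ is fixed, and ``Tate'' means Tate at $p$. Varieties are reduced and quasi-projective over $\bC$, but may be reducible. A \emph{stack} is a quotient $[Y/K]$ of a variety by a linearized action of a linear algebraic group. It is Tate if the variety $(Y\times\GL_r)/K$ is Tate for one, equivalently every, embedding $K\subset\GL_r$ \cite[\S8]{Tot}.

\subsection{Closed classes}
A \emph{weighted stack} is a stack $\fF=[Y/K]$ with a central cocharacter $\iota:\Gm\to K$, either trivial or injective, which acts trivially on $Y$. The \emph{weight} of a vector bundle is the weight of $\iota$ on its fibres. Morphisms are assumed to be representable and to respect $\iota$. If $K\subset\GL_r$ contains the scalars, then $BK$ is weighted by the scalars. Otherwise $\iota$ is trivial unless stated.

We write $\fF^\flat$ for $\fF$ with $\iota$ replaced by the trivial cocharacter. Products and the stacks $\Sym^r\fF=[Y^r/K\wr S_r]$ carry the diagonal weight. If $\iota$ and $\iota'$ are injective, we put
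\[\overline\fF=[Y/(K/\iota(\Gm))],\qquad
\fF\otimes\fF'=\bigl[(Y\times Y')\big/\bigl((K\times K')/\{(\iota(z),\iota'(z)^{-1})\}\bigr)\bigr].\]
The first has trivial weight, and the second is weighted by $\iota$.

A class $\cC$ of weighted stacks, stable under isomorphism, is \emph{closed} if it obeys the following rules.
\begin{itemize}
\item[(R1)] If two of a stack, a closed substack and its open complement are in $\cC$, then so is the third.
\item[(R2)] Let $\fF'\to\fF$ be finite and bijective, or a torsor under a vector bundle of weight zero, or the complement of the zero section in a nonzero vector bundle of weight zero. Then $\fF'\in\cC$ if and only if $\fF\in\cC$.
\item[(R3)] Let $\fF'\to\fF$ be smooth and projective, with fibres of constant Euler characteristic prime to $p$. If $\fF'\in\cC$, then $\fF\in\cC$.
\end{itemize}

\begin{lemma}\label{l:tate}
The Tate stacks form a closed class.
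\end{lemma}
\begin{proof}
It suffices to consider varieties. The localization triangle gives (R1). A finite bijective morphism is an isomorphism over the strata of some stratification, so it induces an isomorphism on $M^c$. A torsor under a vector bundle changes $M^c$ by a twist and a shift.

If $V$ is a vector bundle of rank $r>0$ on $Y$, then $M^c(V\sm0)$ is the cone of the Euler class $M^c(Y)\to M^c(Y)(r)[2r]$. So $V\sm0$ is Tate if $Y$ is. Conversely, if the cone is Tate, then the Euler class is both nilpotent and invertible modulo Tate motives, and $Y$ is Tate.

In (R3), the composite of pull-back, the top Chern class of the relative tangent bundle, and push-forward is multiplication by the Euler characteristic. Hence the motive of the base is a direct summand of that of the total space.
\end{proof}

Repeated use of (R2) shows that membership in a closed class is unchanged on passing to the frame bundle of a bundle of weight zero. It is also unchanged on passing from $[Y/K]$ to $[Y/K']$, where $K$ is the semidirect product of a unipotent group and $K'$. An example is choosing a splitting of a filtration.

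Let $\cL$, $\cC_0$ and $\cC_1$ be the smallest closed classes containing, respectively,
\[\text{the point},\qquad B\Gm,\qquad B\Gm\text{ and }B\!\GL_p.\]
The members of $\cL$ are Tate by Lemma \ref{l:tate}. They include complements of hyperplane arrangements and $(B\mu_p)^\flat$. They also include $(BK)^\flat$ whenever $K$ is the semidirect product of a unipotent group and a product of general linear groups.

The operations $\fF\mapsto\fF\times\fF'$, $\fF\otimes\fF'$, $\fF^\flat$, $\overline\fF$ carry each situation in (R1)--(R3) to one of the same kind. So to show that one of them maps $\cL$, $\cC_0$ or $\cC_1$ into a closed class, it is enough to check the generators. Using $B\Gm\otimes\fF\simeq\fF$ and $B\Gm\times\fF\simeq B\Gm\times\fF^\flat$, we get for every closed class $\cC$
\begin{equation}\label{e:formal}
\cL\times\cC\subset\cC,\qquad\cC_1^\flat\subset\cL,\qquad\cC_0\times\cC_1\subset\cC_0,\qquad\cC_0\otimes\cC_i\subset\cC_i\quad(i=0,1).
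\end{equation}

\subsection{Bundles of weight one}

\begin{lemma}\label{l:split}
If $\fF^\flat\in\cL$ and $\fF$ has a bundle $W$ of weight one and rank prime to $p$, then $\fF\in\cC_0$.
\end{lemma}
\begin{proof}
We have $\bP(W)\simeq(W\sm0)^\flat\times B\Gm$, which is in $\cC_0$. Now apply (R3).
\end{proof}

For bundles $U$ and $V$ of weight one, let $\Inj(U,V)$ be the locus of injective maps in the bundle $\Hom(U,V)$, which has weight zero.

\begin{lemma}\label{l:rank}
Let $\fF^\flat\in\cL$, and let $U$ and $V$ be bundles of weight one on $\fF$ with $\rk U=p\le\rk V$. Then $\Inj(U,V)^\flat\in\cL$, and $\Inj(U,V)\in\cC_1$ if and only if $\fF\in\cC_1$.
\end{lemma}
\begin{proof}
The variety of $r\times p$ matrices of rank $j$ is a $(\GL_r\times\GL_p)$-torsor over $(BK)^\flat$, where $K$ is a semidirect product as above. So it is in $\cL$. Passing to the frame bundles of $U$ and $V$ over $\fF^\flat$, we see that the locus $\fF_j\subset\Hom(U,V)$ of maps of rank $j$ has $\fF_j^\flat\in\cL$. For $0<j<p$, Lemma \ref{l:split} applied to the image bundle gives $\fF_j\in\cC_0$. The claim follows from (R1) and (R2) applied to $\Hom(U,V)\sm0$.
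\end{proof}

For the two tautological bundles on $B\!\GL_p\times B\!\GL_p$, we have $\Inj(U,V)\simeq B\!\GL_p$. Together with \eqref{e:formal}, the lemma therefore gives
\begin{equation}\label{e:prod}
\cC_1\times\cC_1\subset\cC_1.
\end{equation}

Let $N=\Gm\wr S_p\subset\GL_p$ be the normalizer of the diagonal torus $D$.

\begin{lemma}\label{l:torus}
A closed class containing $\cC_0$ contains $BN$ if and only if it contains $B\!\GL_p$.
\end{lemma}
\begin{proof}
Let $\mathfrak t\subset\mathfrak{sl}_p$ be the diagonal matrices. By (R2), we may replace the two stacks by $[(\mathfrak t\sm0)/N]$ and $[(\mathfrak{sl}_p\sm0)/\GL_p]$. These have the same open substack of elements with $p$ distinct eigenvalues. It remains to show that both complements are in $\cC_0$.

Stratify the complements by Jordan type. On each stratum there are fewer than $p$ eigenvalues, and each eigenspace has dimension less than $p$. Label the eigenvalues and, in the case of $\mathfrak t$, also the coordinate lines. This gives a finite \'etale cover whose degree is a product of factorials of integers less than $p$. The cover is the product of the complement of a hyperplane arrangement with $BK$, where $K$ is $D$ or the centralizer of a matrix in $\GL_p$. It is in $\cC_0$ by Lemma \ref{l:split}, applied to an eigenspace. Hence the stratum is in $\cC_0$ by (R3).
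\end{proof}

\begin{lemma}\label{l:rigid}
If $\fF\in\cC_1$, then $\overline\fF\in\cL$.
\end{lemma}
\begin{proof}
The stacks $\fF$ with $\overline\fF\in\cL$ form a closed class containing $B\Gm$. By Lemma \ref{l:torus}, it suffices to show that $\overline{BN}\in\cL$. By (R3), we may replace $N/\Gm$ by its subgroup $H=(D/\Gm)\rtimes\bZ/p$.

Let $\ell_i$, $i\in\bZ/p$, be the coordinate lines, and stratify the nonzero vectors of the $H$-module $\bigoplus_i\Hom(\ell_i,\ell_{i+1})$ by their support. The proper nonempty supports are permuted freely by $\bZ/p$. They give strata $[\Gm^j/(D/\Gm)]$, which are in $\cL$. On the vectors of full support, $D/\Gm$ acts freely. The quotient is $\Gm$, via the product of the coordinates, and $\bZ/p$ acts trivially on it. So this stratum is $\Gm\times B(\bZ/p)\in\cL$. By (R2), $BH\in\cL$.
\end{proof}

\subsection{Symmetric powers}

\begin{lemma}\label{l:sym}
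We have $\Sym^p\cC_0\subset\cC_1$ and $\Sym^p\cL\subset\cL$.
\end{lemma}
\begin{proof}
Consider the class of all $\fF\in\cC_0$ with $\Sym^p\fF\in\cC_1$. It contains $B\Gm$ by Lemma \ref{l:torus}, and we claim that it is closed.

For $\fF',\fF''\in\cC_0$ and $0<i<p$, the \emph{mixed} product $\Sym^i\fF'\times\Sym^{p-i}\fF''$ is in $\cC_0$, by \eqref{e:formal} and (R3). If $\fF$ is the union of a closed substack $\fF'$ and its complement $\fF''$, then $\Sym^p\fF$ is stratified by $\Sym^p\fF'$, $\Sym^p\fF''$ and mixed products. This gives (R1). If $V$ is a bundle on $\fF$, then $\Sym^pV$ is a bundle on $\Sym^p\fF$. The complement of its zero section is stratified by $\Sym^p(V\sm0)$ and mixed products of $V\sm0$ and $\fF$. This gives the last case of (R2). The other morphisms in (R2) and (R3) keep their type under $\Sym^p$.

The proof for $\cL$ is the same, starting from $BS_p$, which is covered by $B(\bZ/p)$.
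\end{proof}

Put $\cC(d)=\cC_0$ for $1\le d<p$, and $\cC(d)=\cC_1$ for $p\le d<p^2$.

\begin{corollary}\label{c:ops}
Whenever the argument on the right is less than $p^2$, we have
\[\cC(a)\times\cC(b)\subset\cC(a+b),\quad\cC(a)\otimes\cC(b)\subset\cC(ab),\quad\Sym^r\cC(a)\subset\cC(ra).\]
Moreover, $\Sym^r\cL\subset\cL$ for $r<p^2$.
\end{corollary}
\begin{proof}
The first two inclusions follow from \eqref{e:formal} and \eqref{e:prod}; for the second, note that $a<p$ or $b<p$. Write $r=pi+j$ with $0\le j<p$. As $r<p^2$, the subgroup $S_p^i\subset S_r$ has index prime to $p$. So $(\Sym^p\fF)^i\times\fF^j$ covers $\Sym^r\fF$ as in (R3). If $i>0$, then $a<p$ and Lemma \ref{l:sym} applies.
\end{proof}

\section{The mixed Tate property}\label{s:tate}

In this section $d<p^2$. Let $\fM_d=[R_d/\GL_d]$, weighted by the scalars, and let $\fM_d^\irr$ be the open substack of irreducible representations. Thus $\overline{\fM_d^\irr}=X_d^\irr$.

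\begin{lemma}\label{l:all}
The stacks $B\!\GL_d$ and $\fM_d$ are in $\cC(d)$.
\end{lemma}
\begin{proof}
The frame bundles of the tautological bundle $V$ are a point and $\GL_d^m$, so both stacks are in $\cL$ after applying $\flat$. If $p\nmid d$, we are done by Lemma \ref{l:split}.

Let $d=pa$. The variety of flags in $V$ with all subquotients of dimension $p$ has Euler characteristic $d!/(p!)^a$, which is prime to $p$. By (R3) and (R2), we may pull back to $(B\!\GL_p)^a$, which is in $\cC_1$ by \eqref{e:prod}. There $V=U_1\oplus\dots\oplus U_a$. An automorphism of $V$ is built by choosing, for $i=1,\dots,a$ in turn, an injective map from $U_i$ to the quotient of $V$ by the earlier images, and then a lift of this map to $V$. By Lemma \ref{l:rank} and (R2), each step stays in $\cC_1$. We do this $m$ times.
\end{proof}

\subsection{Semisimple representations}
Call a subgroup $K\subset\GL_k$ \emph{standard} if it is obtained from general linear groups by forming block diagonal products and wreath products with symmetric groups. Then $BK\in\cC(k)$ for $k<p^2$, by Lemma \ref{l:all} and Corollary \ref{c:ops}.

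A \emph{pattern} of degree $d$ is a finite family $(e_t,K_t,r_t)$, where $K_t\subset\GL_{k_t}$ is standard and $\sum_te_tk_tr_t=d$. It defines the stack
\[\fS=\prod_t\Sym^{r_t}\bigl(\fM_{e_t}^\irr\otimes BK_t\bigr).\]
A point of $\fS$ is a collection of $\sum r_t$ representations $W\otimes M$, where $W$ is irreducible and the multiplicity space $M$ has a $K_t$-structure. Let $\fS^\circ\subset\fS$ be the open substack where the $W$ are pairwise non-isomorphic.

\begin{lemma}\label{l:pattern}
If $\fM_{e_t}^\irr\in\cC(e_t)$ for all $t$, then $\fS^\circ\in\cC(d)$.
\end{lemma}
\begin{proof}
We have $\fS\in\cC(d)$ by Corollary \ref{c:ops}. Stratify $\fS$ according to the partition of the $W$ into isomorphism classes. Consider a block of this partition with $n_t$ members of index $t$. Isomorphisms between irreducible representations are unique up to scalars, so the block amounts to a single $W\otimes M$, where $M$ has structure group $\prod_tK_t\wr S_{n_t}$. Blocks with the same numbers $(n_t)$ are permuted by a full symmetric group. Hence every stratum other than $\fS^\circ$ is the stack $(\fS')^\circ$ of a pattern of degree $d$ with smaller $\sum r_t$, involving the same dimensions $e_t$. We conclude by induction and (R1).
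\end{proof}

\begin{lemma}\label{l:inj}
Assume in addition that every $K_t$ is a product of general linear groups, so that each multiplicity space is a direct sum of subspaces $M_j$. Let $\fE$ be a vector bundle of weight zero on $\fS^\circ$ of the form $\bigoplus\Hom(M_j,E_j)$, the sum being over some of these subspaces. Then the locus in $\fE$ where all components are injective is in $\cC(d)$.
\end{lemma}
\begin{proof}
We use induction on the total dimension of the $M_j$ that occur in $\fE$. The total space of $\fE$ is in $\cC(d)$. Stratify it by the dimensions of the kernels $M_j'$. On a stratum with some $M_j'\ne0$, choose complements $M_j=M_j'\oplus M_j''$, which is allowed by (R2). The result is the locus of injective maps $M_j''\to E_j$ over the stack of a refined pattern. It is in $\cC(d)$ by induction.
\end{proof}

\subsection{The socle filtration}

\begin{proposition}\label{p:irr}
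We have $\fM_d^\irr\in\cC(d)$.
\end{proposition}
\begin{proof}
We use induction on $d$. The Luna strata $X_\tau$ of $X_d$ are indexed by the dimensions and multiplicities of the irreducible summands \cite{Lun}. By Lemma \ref{l:all}, it suffices to show that the preimage $\fM_\tau\subset\fM_d$ of every stratum $X_\tau\ne X_d^\irr$ is in $\cC(d)$. By Luna's slice theorem, the semisimple representations form a closed substack of $\fM_\tau$. It is the stack $\fS^\circ$ of a pattern in which each $K_t$ is a general linear group.

Consider filtrations $0=V_0\subset V_1\subset\dots\subset V_l=V$ of representations $V\in\fM_\tau$ with nonzero semisimple layers
\[Q_j=V_j/V_{j-1}=\bigoplus_WW\otimes M_{W,j}.\]
The \emph{type} $\lambda$ of the filtration is the multiset of the tuples $(\dim W;(\dim M_{W,j})_j)$. Let $\fF_\lambda$ be the stack of filtered representations of type $\lambda$. It is closed in a flag bundle over $\fM_\tau$, hence proper over $\fM_\tau$. Let $\fF_\lambda'$ be the locus where the filtration is the socle filtration.

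We always have $V_j\subset\operatorname{soc}^jV$. So the sequence $(\dim V_j)$ is lexicographically at most that of the socle filtration, with equality only for the socle filtration itself. By properness, the lexicographic order on the socle dimensions defines a filtration of $\fM_\tau$ by closed substacks. Each successive difference is the finite bijective image of a disjoint union of stacks $\fF_\lambda'$. It remains to prove that $\fF_\lambda'\in\cC(d)$.

The tuples of layers $(Q_j)$ of type $\lambda$ form the stack $\fS_\lambda^\circ$ of a pattern whose groups are the $\prod_j\GL(M_{W,j})$ and whose dimensions $e_t$ are less than $d$. After choosing a linear splitting of the filtration, $\fF_\lambda$ becomes a vector bundle over $\fS_\lambda^\circ$: its fibre consists of the off-diagonal blocks of the $m$ generators. This bundle surjects onto
\[\fE=\bigoplus_j\Ext^1(Q_{j+1},Q_j)=\bigoplus_{j,W}\Hom\bigl(M_{W,j+1},\Ext^1(W,Q_j)\bigr).\]
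The latter is a vector bundle, since $\dim\Hom(Q_{j+1},Q_j)$ and the Euler form are constant.

The filtration is the socle filtration if and only if, for every $j$, no irreducible subrepresentation of $Q_{j+1}$ lifts to $V_{j+1}/V_{j-1}$. This means that all components in $\fE$ are injective. Lemma \ref{l:inj} and (R2) now give $\fF'_\lambda\in\cC(d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By Proposition \ref{p:irr} and Lemma \ref{l:rigid}, $X_e^\irr\in\cL$ for all $e\le d$.

Repeat the proof of Lemma \ref{l:pattern} with $X_{e_t}^\irr\times BK_t$ in place of $\fM_{e_t}^\irr\otimes BK_t$. Here $K_t$ is now a finite group, built from the trivial group by products and by wreath products with groups $S_r$, $r<p^2$. By Corollary \ref{c:ops}, all the resulting stacks $\fS^\circ$ with at most $d$ irreducible constituents are in $\cL$. Each Luna stratum $X_\tau$ is of this form, with trivial groups $K_t$ and one index $t$ for each pair of a dimension and a multiplicity. Hence $X_d\in\cL$, and Lemma \ref{l:tate} finishes the proof.
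\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Consider the endomorphism ring of $M^c(X_d)$ in the quotient of the category of geometric motives over $\Lambda_d$ by the Tate motives. Its formation commutes with localization at a prime. By Theorem \ref{t1}, all its localizations vanish. So it is zero, and $X_d$ is mixed Tate over $\Lambda_d$.

The Grothendieck ring of geometric motives is that of Chow motives \cite{Bon}. Since $\Lambda_d$ is a principal ideal domain, the class of a mixed Tate motive is a Laurent polynomial in $\bL$. This polynomial is determined by the $E$-polynomial, so it is $A_d(\bL)$ by \cite{MR}. The same argument applies to $X_d^\irr$.
\end{proof}

\section{Odd weights and fixed points}\label{s:odd}

An additive functor from Chow motives to an abelian category extends to a homological functor on geometric motives. Its values on the shifts of $M^c(Y)$ are the homology groups of the complex obtained by applying the functor to the Gillet--Soul\'e weight complex of $Y$ \cite{GS,Bon,KS}. We apply this to singular homology $H_j(-;\bF_p)$, and write $\Theta_j(M)$ for the direct sum of the values on all shifts of $M$. We abbreviate $\Theta_j(Y)=\Theta_j(M^c(Y))$. The following properties are immediate from the construction.
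\begin{itemize}
\item[(a)] The $\Theta_j(M)$ are finite-dimensional $\bF_p$-vector spaces. Exact triangles give long exact sequences, and $\Theta_j(M(1))\simeq\Theta_{j-2}(M)$.
\item[(b)] We have $\Theta_j(Y)=H_j(Y;\bF_p)$ if $Y$ is smooth and projective, and $\Theta_j(Y)=0$ for any $Y$ if $j>2\dim Y$.
\item[(c)] Let $U$ be smooth of dimension $\nu$, with a smooth projective compactification $\overline U$ whose boundary $\bigcup D_i$ has simple normal crossings. Then the cokernel of the Gysin map
\[\bigoplus_iH^1(D_i;\bF_p)\to H^3(\overline U;\bF_p)\]
is a direct summand of $\Theta_{2\nu-3}(U)$.
\end{itemize}
Put
\[\theta(Y)=\sum_{j\text{ odd}}\dim\Theta_j(Y),\]
and define $\theta(M)$ in the same way. This number is subadditive in exact triangles and invariant under twists and shifts. It vanishes if $Y$ is Tate.

\begin{lemma}\label{l:remove}
Let $Z\subset Y$ be closed of dimension at most $\nu-1$, and suppose that its components of dimension $\nu-1$ are unirational. Then $\Theta_{2\nu-3}(Y)\simeq\Theta_{2\nu-3}(Y\sm Z)$.
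\end{lemma}
\begin{proof}
By (b), $\Theta_{2\nu-3}$ vanishes on varieties of dimension at most $\nu-2$. So $\Theta_{2\nu-3}(Z)$ is the sum of the groups $H^1(Z';\bF_p)$, where $Z'$ runs over smooth projective models of the components of dimension $\nu-1$. These groups vanish, since the $Z'$ are unirational and hence simply connected.
\end{proof}

\begin{proposition}\label{p:smith}
Let a torus act on a variety $X$, and let $H$ be a finite $p$-subgroup of the torus. Then $\theta(X^H)\le\theta(X)$.
\end{proposition}
\begin{proof}
A subgroup of order $p$ lies in a one-dimensional subtorus, and the quotient of the torus by this subgroup acts on its fixed locus. By induction, we may therefore assume that $H=\mu_p\subset\Gm$. Put $Z=X^{\mu_p}$, and consider
\[Y_r=\bigl(X\times(\bA^r\sm0)\bigr)/\mu_p,\]
where $\mu_p$ acts on $\bA^r$ by scalars.

Filtering by the last nonzero coordinate cuts $Y_r$ into the $r$ pieces $(X\times\bA^i\times\Gm)/\mu_p$. The map $(x,v,t)\mapsto(t^{-1}x,t^{-1}v,t^p)$ identifies such a piece with $X\times\bA^i\times\Gm$. Hence $\theta(Y_r)\le2r\,\theta(X)$.

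The variety $Y_r$ has the closed subset $Z\times(\bA^r\sm0)/\mu_p$. This is the complement of the zero section in a $p$-th power of a line bundle on $Z\times\bP^{r-1}$. The Euler class is divisible by $p$, so it acts as zero on every $\Theta_j$. Thus $\theta$ of this closed subset equals $2\theta(Z\times\bP^{r-1})=2r\,\theta(Z)$.

The open complement is the complement of the zero section in a vector bundle over $(X\sm Z)/\mu_p$. It follows that
\[2r\,\theta(Z)\le2r\,\theta(X)+2\theta\bigl((X\sm Z)/\mu_p\bigr).\]
We divide by $2r$ and let $r$ tend to infinity.
\end{proof}

\section{Crossed products}\label{s:crossed}

For the rest of the paper, $n\ge3$ is a power of $p$ and $d=n^2e$. Let $E=(\bZ/n)^2$ with basis $\eps_1,\eps_2$, and put $\eps_i=0$ for $2<i\le m$. Let $V=\bigoplus_{a\in E}V_a$ with all $V_a=\bC^e$, and put
\[L=\bigoplus_{i=1}^m\bigoplus_{a\in E}\Hom(V_a,V_{a+\eps_i})\subset\End(V)^m.\]
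Let $\widetilde G=\GL_e\wr E\subset\GL(V)$, where $E$ permutes the $V_a$ by translation. The group $G=\widetilde G/\Gm$ acts on $L$ by conjugation. On the open subset $L^\irr$ of tuples that act irreducibly on $V$, the action is free with closed orbits. We study the smooth variety
\[U=L^\irr/G,\qquad\nu=\dim U=(m-1)d^2/n^2+1.\]

\subsection{The Brauer group}

\begin{lemma}\label{l:codim}
The complement of $L^\irr$ in $L$ has codimension at least $2$.
\end{lemma}
\begin{proof}
The graded subspaces of $V$ with dimension vector $(f_a)$ form a variety of dimension $\sum_af_a(e-f_a)$. Preserving one of them imposes $\sum_{i,a}f_a(e-f_{a+\eps_i})$ linear conditions. So the tuples that preserve some such subspace have codimension at least
\[(m-1)\sum_af_a(e-f_a)+\frac12\sum_{i,a}(f_a-f_{a+\eps_i})^2.\]
If $f$ is constant with value strictly between $0$ and $e$, the first term is at least $n^2$. If $f$ is not constant, then it is non-constant on at least two of the cosets of $\langle\eps_1\rangle$ and $\langle\eps_2\rangle$. Each such coset contributes at least $1$ to the second term.

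Now let $x$ be reducible, but without proper nonzero graded invariant subspaces. The socle of $x$ is graded, so $x$ is semisimple. Its endomorphism algebra is $E$-graded and larger than $\bC$. By Schur's lemma, the part of degree $0$ is $\bC$, and all nonzero homogeneous elements are invertible. Hence $x$ is fixed by an element $c\in G$ of order $p$ with nonzero image in $E$.

Such elements form finitely many conjugacy classes. Each of them permutes the summands of $L$, and those of $\bigoplus_a\End(V_a)$, in orbits of length $p$. Hence $\dim L^c\le mn^2e^2/p$, and the class of $c$ has dimension at most $(1-1/p)n^2e^2$. So these tuples $x$ have codimension at least $(m-1)(1-1/p)n^2e^2\ge2$.
\end{proof}

We fix roots of unity and suppress Tate twists in Galois cohomology. The $G$-torsor $L^\irr\to U$ defines two Brauer classes. The inclusion $G\subset\PGL_d$ gives an Azumaya algebra of degree $d$, with class $\alpha$. The projection $G\to E$ gives two $\bZ/n$-torsors, with cup product $\gamma$. Put
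\[\beta=\frac dn\,\alpha,\qquad\beta'=\frac np\,\beta,\qquad\gamma'=\frac np\,\gamma.\]

\begin{lemma}\label{l:br}
The $p$-torsion subgroup of $\Br(U)$ is generated by $\beta'$ and $\gamma'$.
\end{lemma}
\begin{proof}
By Lemma \ref{l:codim}, $H^2(U;\bF_p)=H^2(BG;\bF_p)$. This group surjects onto $\Br(U)[p]$. The image of $H^2(BG;\bZ)$ consists of Chern classes of characters, and so maps to zero. Hence $\Br(U)[p]$ is a quotient of $H^3(BG;\bZ)[p]$.

The fibration $B\Gm\to B\widetilde G\to BG$ gives an exact sequence
\[\Hom(\widetilde G,\Gm)\to\bZ\to H^3(BG;\bZ)\to H^3(B\widetilde G;\bZ),\]
in which $1\in\bZ$ maps to $\alpha$. A character of $\widetilde G$ restricts on $\GL_e^E$ to a power of the determinant of $V$, so the first map has image $d\bZ$. The space $B\!\GL_e^E$ has no odd cohomology, and its second cohomology is $\bZ[E]$. As $H^1(E;\bZ[E])=0$, we get $H^3(B\widetilde G;\bZ)=H^3(E;\bZ)=\bZ/n$, generated by $\gamma$. Therefore $H^3(BG;\bZ)=(\bZ/d)\alpha\oplus(\bZ/n)\gamma$.
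\end{proof}

\subsection{Residues}
For a divisorial valuation $v$ of $\bC(U)$ with residue field $\kappa(v)$, we have the residue map
\[\partial_v:\Br(\bC(U))\to H^1(\kappa(v),\bQ/\bZ)=\Hom(\Gal(\overline{\kappa(v)}/\kappa(v)),\bQ/\bZ).\]

\begin{lemma}\label{l:prop}
If $\partial_v\gamma'\ne0$, then $\partial_v\beta=k(v)\,\partial_v\gamma$ for a unique $k(v)\in\bZ/n$.
\end{lemma}
\begin{proof}
The hypothesis says that $\partial_v\gamma$ has order $n$. So it suffices to show that $\partial_v\beta$ vanishes on the kernel of $\partial_v\gamma$.

The completion at $v$ is $\kappa(v)(\!(t)\!)$. Its Galois group is the product of the inertia group, with generator $\tau$, and the Galois group of $\kappa(v)$. Let $\rho$ be the homomorphism from this group to $E$ defined by our torsor. Then $\partial_v\gamma(\sigma)=\pm\det(\rho(\tau),\rho(\sigma))/n$. In particular $\rho(\tau)$ has order $n$, and $\partial_v\gamma(\sigma)=0$ implies that $\rho(\sigma)$ lies in $E'=\langle\rho(\tau)\rangle$.

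Let $\kappa'$ be the fixed field of such a $\sigma$. Over $\kappa'(\!(t)\!)$, the structure group of the torsor reduces to the preimage of $E'$ in $G$. This group fixes the projection onto $\bigoplus_{a\in E'}V_a$, which has rank $d/n$. So over this field the index of $\alpha$ divides $d/n$, and $\beta=0$. Hence $\partial_v\beta(\sigma)=0$.
\end{proof}

\begin{lemma}\label{l:allk}
For every $k\in\bZ/n$, there is a divisorial valuation $v$ such that $\partial_v\gamma'$ is ramified at some divisorial valuation of $\kappa(v)$, and $k(v)=k$.
\end{lemma}
\begin{proof}
Let $j\in\bZ$ and $\zeta=\exp(2\pi ij/d)$. Consider the Heisenberg group $\langle g,h,z\rangle$, where $z=[g,h]$ is central. The subgroup $\langle g^n,h^n,z\rangle$ is normal with quotient $E$, and $[g^n,h^n]=z^{n^2}$. Since $\zeta^{n^2}$ is an $e$-th root of unity, this subgroup acts on $\bC^e$, with $z$ acting by $\zeta$, $g^n$ by a cyclic shift, and $h^n$ by a diagonal matrix of finite order. Inducing this representation, we obtain two elements of finite order in $\widetilde G$. They lie over $\eps_1$ and $\eps_2$, and their commutator is $\zeta$.

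These elements define a homomorphism $(\bZ/r)^2\to G$ for some $r$. A class in $H^2((\bZ/r)^2,\bC^*)$ is determined by its commutator. So the pull-backs of our classes satisfy $\beta=\pm j\gamma$, with a sign independent of $j$. Choose $j$ such that $\beta=k\gamma$.

The Kummer extension $\bC(s^{1/r},t^{1/r})$ of $\bC(s,t)$ now gives a $G$-torsor over $\bC(s,t)$. Twisting $L$ by it yields a vector space over $\bC(s,t)$, and the generic point of this vector space maps to the generic point of $U$. We obtain an embedding
\[\bC(U)\subset\bC(s,t,x_1,\dots,x_{\dim L})\]
under which $\gamma$ becomes the symbol $(s,t)_n$ and $\beta$ becomes $k\gamma$.

Let $w$ be the $t$-adic valuation of the larger field. Then $\partial_w\gamma'$ is ramified at $s=0$. The restriction $v$ of $w$ to $\bC(U)$ is therefore nontrivial, and so it is divisorial. On $\Br(\bC(U))$, the map $\partial_w$ is $\partial_v$ followed by restriction and by multiplication by the ramification index. Unramified classes restrict to unramified classes, so $\partial_v\gamma'$ is ramified. Finally, $\partial_w\gamma$ has order $n$, so $k(v)=k$.
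\end{proof}

\begin{proposition}\label{p:obstr}
We have $\Theta_{2\nu-3}(U)\ne0$.
\end{proposition}
\begin{proof}
Choose a valuation as in Lemma \ref{l:allk} for each $k\in\bZ/n$. None of them has a center on $U$, since $\gamma\in\Br(U)$. So there is a compactification $\overline U$ as in (c) on which all of them are boundary components. Write $\partial_i$ for the residue along $D_i$. If $\partial_i\gamma'\ne0$, let $k_i$ be the number given by Lemma \ref{l:prop}.

We use the Gersten complex of $\overline U$,
\[H^2(\bC(U),\bF_p)\to\bigoplus_{\operatorname{codim}x=1}H^1(\bC(x),\bF_p)\to\bigoplus_{\operatorname{codim}y=2}\bF_p.\]
By Bloch and Ogus \cite{BO}, its middle homology embeds into $H^3(\overline U;\bF_p)$, compatibly with the Gysin maps from the groups $H^1(D_i;\bF_p)$.

Let $f:\bZ/n\to\bF_p$ be any function. Put $\eta_i=f(k_i)\,\partial_i\gamma'$ if $\partial_i\gamma'\ne0$, and $\eta_i=0$ otherwise. We claim that $(\eta_i)$ is a cycle in the middle term. At a point $y$ of codimension two that lies on $D_i$ only, we have $\partial_y\partial_i\gamma'=0$. Let $y$ lie on $D_i$ and $D_j$. Then
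\[\partial_y\partial_i\gamma=-\partial_y\partial_j\gamma,\qquad\partial_y\partial_i\beta=-\partial_y\partial_j\beta.\]
If $\partial_y\partial_i\gamma'=0$, then $\eta_i$ and $\eta_j$ both have residue zero at $y$. Otherwise $\partial_y\partial_i\gamma$ has order $n$, and the two equations give $k_i=k_j$. So the residues of $\eta_i$ and $\eta_j$ cancel, and the claim follows.

Suppose that $\Theta_{2\nu-3}(U)=0$. By (c), the Gysin map is surjective. Hence there is a class $\xi\in H^2(\bC(U),\bF_p)$, unramified on $U$, such that $\partial_i\xi-\eta_i\in H^1(D_i;\bF_p)$ for all $i$. By purity, $\xi\in\Br(U)$, and Lemma \ref{l:br} gives $\xi=a\beta'+b\gamma'$ with $a,b\in\bF_p$. For the components $D_i$ chosen at the start, we find that
\[\bigl(ak_i+b-f(k_i)\bigr)\,\partial_i\gamma'\]
is unramified, whereas $\partial_i\gamma'$ is not. Hence $f(k)=ak+b$ for all $k\in\bZ/n$. But there are $p^n$ functions $f$, and only $p^2$ of this form. This contradicts $n\ge3$.
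\end{proof}

\section{Representations fixed by twisting}\label{s:fixed}

The torus $\Hom(\Ga,\Gm)$ acts on $X_d$ and on $X_d^\irr$ by $W\mapsto W\otimes\chi$. Sending the $i$-th generator of $\Ga$ to $\eps_i$ defines a surjection $\Ga\to E$. This identifies $\widehat E=\Hom(E,\Gm)$ with a subgroup of the torus of order $n^2$. Let
\[Z=(X_d)^{\widehat E},\qquad Z^\irr=(X_d^\irr)^{\widehat E}.\]

\begin{lemma}\label{l:dim}
We have $\dim(Z\sm Z^\irr)\le\nu-2$.
\end{lemma}
\begin{proof}
Let $W$ be irreducible of dimension $w$ and fixed by a subgroup $H\subset\widehat E$. The intertwiners $\varphi_\chi:W\to W\otimes\chi$, $\chi\in H$, define an action of $H$ on $\End W$ by conjugation. For $\chi\ne1$, the operator $\varphi_\chi$ is conjugate to a nontrivial multiple of itself, so its trace is zero. Hence $(\End W)^H$ has dimension $w^2/|H|$. In particular, $|H|\le w^2$. The tangent space of the smooth variety $(X_w^\irr)^H$ at $W$ is $H^1(\Ga,(\End W)^H)$, which has dimension $(m-1)w^2/|H|+1$.

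A point of $Z$ is a direct sum of, say, $r$ representations $\bigoplus_{\chi\in\widehat E/H_i}W_i\otimes\chi$, where $W_i$ is irreducible with stabilizer $H_i$. Let $d_i$ be the dimension of the $i$-th of these. By the above, $d_i\ge n$, and this summand moves in a family of dimension at most
\[(m-1)d_i^2|H_i|/n^4+1.\]
If $r=1$ and $H_1\ne\widehat E$, this is less than $\nu$ by at least $d^2/(2n^2)>2$. If $r\ge2$, then $d\ge3n$ gives
\[d^2-\sum_id_i^2=\sum_id_i(d-d_i)\ge dn(r-1)\ge3n^2(r-1).\]
So the total dimension is at most $\nu-3(r-1)+(r-1)\le\nu-2$.
\end{proof}

\begin{lemma}\label{l:comp}
The open subset $U_0\subset U$ of tuples of invertible matrices is isomorphic to a connected component of $Z^\irr$.
\end{lemma}
\begin{proof}
For $W\in Z^\irr$, the intertwiners of two generators of $\widehat E$ commute up to a scalar. This scalar is a $d$-th root of unity, so it is locally constant on $Z^\irr$.

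On the open and closed subset where it equals $1$, the intertwiners can be rescaled to an action of $\widehat E$ on $W$, uniquely up to a character. Equivalently, $W$ has an $E$-grading for which the $i$-th generator of $\Ga$ has degree $\eps_i$, and this grading is unique up to translation. The graded pieces all have dimension $e$, because the generators are invertible. So $U_0$ maps bijectively onto this subset. Since $U_0$ is irreducible and $Z^\irr$ is smooth, the map is an isomorphism by Zariski's main theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The complement $U\sm U_0$ is the image of the hypersurfaces $\det(x_i|_{V_a})=0$ in $L^\irr$. These are rational, so Lemma \ref{l:remove} and Proposition \ref{p:obstr} give $\Theta_{2\nu-3}(U_0)\ne0$. By Lemma \ref{l:comp}, $\Theta_{2\nu-3}(Z^\irr)\ne0$. By Lemmas \ref{l:dim} and \ref{l:remove}, also $\Theta_{2\nu-3}(Z)\ne0$. Proposition \ref{p:smith} now yields
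\[\theta(X_d)\ge\theta(Z)>0,\qquad\theta(X_d^\irr)\ge\theta(Z^\irr)>0.\]
So neither variety is Tate at $p$.
\end{proof}

Corollary \ref{c2} follows from Theorems \ref{t1} and \ref{t2}, on taking $n=p$ for odd $p$ and $n=4$ for $p=2$.

\end{document}
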